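\documentclass[11pt]{article}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\opt}{\text{\textsc{opt}}}
\newcommand{\alg}{\text{\textsc{alg}}}
\newcommand{\eqdf}{\triangleq}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cell}{\mathit{cell}}
\newcommand{\exit}{\mathit{exit}}

\begin{document}
\title{Tight Bounds for Distributed Online Packet-Routing\\ in Grids with Bounded Buffers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to polylogarithmic factors, the best competitive ratio of randomized \emph{distributed} algorithms for throughput maximization in uni-directional grids with bounded buffers. The answer depends on the width $w$ of the grid, which is the number of nodes $n$ divided by the length of the longest side. In every fixed dimension, and for all buffer sizes and link capacities in $[1,\log n]$, the ratio is $\tilde\Theta(w^{1/2})$ if information travels only in the direction of the links. It is $\tilde\Theta(w^{1/3})$ if nodes may also send feedback against the direction of the links.

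In the square two-dimensional grid these ratios are $\tilde\Theta(n^{1/4})$ and $\tilde\Theta(n^{1/6})$. The best previous distributed ratio was $\tilde O(n^{2/3})$, and polynomial lower bounds were known only for greedy policies. Our lower bounds allow shared randomness and control messages of unbounded size. Hence the polylogarithmic ratio that Even and Medina obtained by centralized control cannot be obtained by any distributed algorithm.
\end{abstract}

\section{Introduction}
A switch whose buffer is full must discard packets, and it must choose them before it can learn what is happening elsewhere in the network. The competitive network throughput model of Aiello et al.~\cite{AKOR} was introduced to evaluate such local decisions. In this model every node can store $B$ packets, and every link can carry $c$ packets per step. An adversary inputs packets over time, and the number of packets that an algorithm delivers is compared with the offline optimum.

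In grids, the known guarantees are polylogarithmic for centralized algorithms and polynomial for distributed ones. Even and Medina~\cite{EM} describe competitive distributed routing as the ultimate goal of the area, and Even, Medina and Ros\'en~\cite{EMR} point out how little progress it has seen. We show that the gap between the two types of algorithms is inherent, and we determine its exponent in grids of every shape and every fixed dimension.

\subsection{Previous Work}
\paragraph{Distributed Algorithms.}
Aiello et al.~\cite{AKOR} proved an $\Omega(\sqrt n)$ lower bound for greedy policies in the uni-directional line. Angelov, Khanna and Kunal~\cite{AKK} showed that the nearest-to-go policy is $\tilde O(\sqrt n)$-competitive in the line. For two-dimensional grids, they showed that nearest-to-go with one-bend routes has ratio $\tilde\Theta(n^{2/3})$, and that every greedy policy has ratio $\Omega(\sqrt n)$. We know of no better distributed algorithm for two-dimensional grids, and of no polynomial lower bound that applies to all distributed algorithms in grids.\footnote{The linear lower bounds of~\cite{AKK,AZ} concern deterministic algorithms with $B=1$ in a more restrictive node model. They do not hold in the model of~\cite{EM}, which we use.}

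\paragraph{Centralized Algorithms.}
For the line, randomized ratios of $O(\log^3 n)$, $O(\log^2 n)$ and $O(\log n)$ were obtained in~\cite{AKK}, \cite{AZ} and~\cite{EM}, respectively. For $d$-dimensional grids, Even and Medina~\cite{EM} gave a deterministic $O(\log^{d+4}n)$-competitive algorithm for $B,c\in[3,\log n]$. Even, Medina and Patt-Shamir~\cite{EMP} improved the ratio to $2^{O(d)}\log^d n$ for $B,c\in[2^{d+1}+1,O(\log n)]$.

\paragraph{Other Related Results.}
Lack of coordination is known to be costly in bipartite assignment problems. Awerbuch et al.~\cite{AHKL} proved a polynomial lower bound for clients that choose servers obliviously. Dobzinski, Nisan and Oren~\cite{DNO} showed that if each of $n$ bidders simultaneously sends one short message, then the best randomized approximation ratio for maximum matching is essentially $\sqrt n$. These results do not address multi-hop routes, or the storage of packets inside a network.

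\subsection{Our Results}
Consider an $\ell_1\times\cdots\times\ell_d$ uni-directional grid with $n$ nodes. Its \emph{width} is $w\eqdf n/\max_i\ell_i$. The dimension $d$ is fixed, and hidden constants depend only on $d$. In a distributed algorithm, information travels one hop per step, as packets do. The algorithm uses \emph{feedback} if it sends messages against the direction of the links.

\begin{theorem}[No feedback]\label{thm:main1}
Let $B,c\ge1$.
\begin{enumerate}[(i)]
\item Every randomized distributed algorithm without feedback has competitive ratio $\Omega(w^{1/2})$.
\item There is a randomized distributed algorithm that sends no control messages at all and has competitive ratio $O\big((B+c)\cdot w^{1/2}\cdot\log^{4d+2}n\big)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Feedback]\label{thm:main2}
Let $B,c\ge1$.
\begin{enumerate}[(i)]
\item Every randomized distributed algorithm, even with feedback, has competitive ratio $\Omega(w^{1/3})$.
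\item There is a randomized distributed algorithm with feedback that has competitive ratio $O\big((B+c)\cdot w^{1/3}\cdot\log^{4d+2}n\big)$.
\end{enumerate}
\end{theorem}

Table~\ref{tab:results} lists the consequences for the square grid. In a $d$-dimensional cube $w=n^{1-1/d}$. Thus, for every $\varepsilon>0$, there are bounded-degree networks in which every distributed algorithm has ratio $\Omega(n^{1/3-\varepsilon})$. At the other extreme $w=1$ in the line, and both upper bounds are polylogarithmic.

The lower bounds put no limit on message size, local memory or computation. The $\Omega(n^{1/6})$ bound for the square grid holds, for constant $B$ and $c$, even if each node receives at most one new packet per step, and even if the links are bi-directional. The algorithms are preemptive and work with unit buffers and unit link capacities. They use a common clock and $O(\log^2n)$ shared random bits. The algorithm of Theorem~\ref{thm:main2} may send messages of polynomial size. We do not consider deadlines.

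\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|c|}
\hline
Paper & Algorithms & Competitive Ratio\\
\hline\hline
\cite{AKK} & nearest-to-go & $\tilde\Theta(n^{2/3})$\\
\cite{AKK} & greedy policies & $\Omega(n^{1/2})$\\
\cite{EM} & centralized, $B,c\ge3$ & $O(\log^6 n)$\\
\cite{EMP} & centralized, $B,c\ge9$ & $O(\log^2 n)$\\
\hline
Theorem~\ref{thm:main1} & best distributed algorithm without feedback & $\tilde\Theta(n^{1/4})$\\
Theorem~\ref{thm:main2} & best distributed algorithm with feedback & $\tilde\Theta(n^{1/6})$\\
\hline
\end{tabular}
\caption{Online packet routing in the $\sqrt n\times\sqrt n$ uni-directional grid, for constant $B$ and $c$.}
\label{tab:results}
\end{table}

\subsection{Techniques}
\paragraph{Hidden Destinations.}
In the lower bounds each source is offered packets to $k$ destinations. All but one of these destinations are common to all the sources, and a source cannot tell which one is its own. This is a variant of the hidden item distribution of~\cite{DNO}. To defeat feedback the common destinations must keep changing. The algorithm can then gain by storing packets for many former common destinations. The exponent $1/3$ balances this gain against the loss at the sources.

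\paragraph{Classify and Select.}
As in~\cite{ABFR,KT,EM}, the algorithm serves one random class of requests within a tiling of the network. Following~\cite{EM}, the tiling is shifted at random. This step costs a polylogarithmic factor.

\paragraph{Harmless Conflicts.}
A node cannot compute the congestion along a route, so the online path packing used in~\cite{EM,EMP} is not available. Instead, every packet is hashed to a \emph{label}, and the routes are designed so that, in the algorithm without feedback, two packets compete for a link or a buffer only if their labels are equal. Every label in use therefore yields a delivered packet, no matter how much additional traffic the adversary inputs. The analysis only needs to count the distinct labels among the packets of the optimum. With feedback, the algorithm builds a maximal matching between routes into a storage area and places in that area.

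\paragraph{Hierarchical Hashing.}
Routes change the address of a packet one bit at a time and pass through a random intermediate address. This follows Valiant and Brebner~\cite{VB} and the hierarchical routing in meshes of Maggs et al.~\cite{MMVW}. We hash sources along a hierarchy of space-time regions, and destinations along a hierarchy of spatial regions. The capacity of a region limits how many packets of the optimum it contains, and this offsets the higher probability that nearby packets are hashed together.

\subsection{Organization}
Section~\ref{sec:problem} defines the model, and Section~\ref{sec:lower} proves the lower bounds. Section~\ref{sec:tiling} reduces the routing problem to a single class of requests. Both algorithms are described in Section~\ref{sec:alg} and analyzed in Section~\ref{sec:analysis}. Section~\ref{sec:general} contains extensions.

\section{Problem Definition}\label{sec:problem}
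\subsection{Packet Routing in Grids}
We use the model of~\cite{EM} without deadlines. The nodes are the points of $\prod_{i=1}^d\{0,\ldots,\ell_i-1\}$, and $n=\prod_i\ell_i\ge2$. Let $e_i$ denote the $i$th unit vector. A link in \emph{direction} $i$ leads from $x$ to $x+e_i$.

A \emph{request} (or packet) $r=(a,b,t)$ is input to its source $a$ at time $t\in\mathbb N$. Its destination $b\neq a$ satisfies $b\ge a$ in every coordinate. Any number of requests may be input to a node at the same time. In step $t$, a node handles its new, incoming and stored packets. Those destined to it are \emph{delivered}. Of the others, it forwards at most $c$ along each outgoing link, stores at most $B$, and drops the rest. A forwarded packet is at the next node at time $t+1$. A packet that is forwarded as soon as it arrives does not occupy the buffer.

A packet is \emph{present} at $x$ in step $t$ if $x$ stores or forwards it in that step. Let
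\[
\mu\eqdf B+dc .
\]
In each step, at most $\mu$ packets are present at a node, and at most $dc$ packets are delivered to it.

\subsection{Distributed Algorithms}
Every node knows the grid, its own coordinates and the time. All nodes read a shared random string, which may include private coins. The actions of a node in step $t$ depend only on this information and on the requests, packets and control messages that it received up to time $t$.

In each step a node may send an arbitrary control message to a neighbor, and the message arrives one step later. In an algorithm \emph{without feedback}, messages are sent only in the direction of the links. In an algorithm \emph{with feedback}, they may be sent in both directions. Control messages do not consume capacity, and they cannot carry packets.

\subsection{Competitive Ratio}
For a finite input $R$, let $\alg(R)$ be the set of packets delivered by the algorithm. Let $\opt(R)$ be the set delivered by a fixed optimal offline routing. The algorithm is \emph{$\rho$-competitive} if $\E|\alg(R)|\ge|\opt(R)|/\rho$ for every $R$. We omit $R$ when it is clear. Logarithms are to base $2$.

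\section{Lower Bounds}\label{sec:lower}
In this section $d\ge2$ (otherwise $w=1$), and $\ell_1$ is the longest side. Each proof describes a random input. It bounds $|\opt|$ from below for every outcome, and bounds $\E|\alg|$ from above. By averaging, the resulting ratio is attained by a fixed input. The inputs can be arbitrarily long, so an additive constant in the definition of competitiveness would not help.

\subsection{Private and Common Destinations}
Let $m_i\eqdf\lceil\ell_i/d\rceil$ for $i\ge2$, so that $m_i-1\le(\ell_i-1)/d$. The elements of $H\eqdf\prod_{i\ge2}\{0,\ldots,m_i-1\}$ are called \emph{rows}. Note that $w/d^{d-1}\le|H|\le w$. Let $\oplus$ denote addition in $H$, where coordinate $i$ is taken modulo $m_i$. For a row $h$, define the node
\[
\exit(h)\eqdf(\ell_1-1,\ h_2+m_2-1,\ \ldots,\ h_d+m_d-1).
\]
All sources have the form $(x_1,h)$, where $h\in H$ and $x_1<\ell_1-1$. Every exit is reachable from every such node.

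A \emph{draw} with parameter $k$ chooses $\zeta,\eta_1,\ldots,\eta_{k-1}\in H$ independently and uniformly. A source in row $h$ is assigned a \emph{list} of $k$ destinations. The list consists of the \emph{private} entry $\exit(h\oplus\zeta)$ and the \emph{common} entries $\exit(\eta_1),\ldots,\exit(\eta_{k-1})$, in a uniformly random order. Packets are presented to a source in the order of its list. A packet is private or common according to the entry that generated it.

\begin{proposition}\label{prop:hidden}
For every source, the index of the private entry is uniform in $\{1,\ldots,k\}$ and independent of the list of this source.
\end{proposition}
\begin{proof}
The rows $h\oplus\zeta,\eta_1,\ldots,\eta_{k-1}$ are independent and uniform. Hence the list has the same distribution for every value of the index.
\end{proof}

Given $\zeta$, each coordinate of the integer vector $(h\oplus\zeta)-h$ takes at most two values. Hence this vector is constant on some set of at least $2^{1-d}|H|$ rows. Fix such a set, and call the sources in these rows \emph{good}.

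The private packets of all good sources have the same displacement in directions $2,\ldots,d$. The \emph{direct route} of such a packet covers this displacement in a fixed order, and then proceeds in direction $1$ to the destination. It never waits. Direct routes that start at the same time follow the same sequence of directions. If they start at different nodes, then they are never at the same node at the same time.

\subsection{Algorithms Without Feedback}
\begin{proof}[Proof of Theorem~\ref{thm:main1}(i)]
Row $h$ has one source, whose first coordinate is $\sum_{i\ge2}(m_i-1-h_i)<\ell_1-1$. All sources have the same sum of coordinates, so no source is reachable from another. Perform one draw with $k=\lceil\sqrt w\,\rceil$. In each of the steps $0,\ldots,Z-1$, every source receives $c$ packets for each entry of its list.

Send the private packets of the good sources along their direct routes. At any given time, packets that were input in different steps have different sums of coordinates. Hence this routing is feasible, and $|\opt|\ge2^{1-d}|H|\cdot cZ=\Omega(wcZ)$.

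Without feedback, the behavior of a source is a function of its list and the random string. At most $dcZ+B$ packets ever leave it. By Proposition~\ref{prop:hidden}, the expected number of private packets among them is at most $(dcZ+B)/k$. At most $k\cdot dcZ$ common packets are delivered by time $Z$. Every packet delivered later is present in step $Z-1$. Therefore
\[
\E|\alg|\le w\cdot\frac{dcZ+B}{k}+k\cdot dcZ+\mu n .
\]
For large $Z$ this is $O(\sqrt w\cdot cZ)$.
\end{proof}

\subsection{Algorithms With Feedback}
We now divide time into phases and renew the common destinations in each phase. The next lemma bounds what an algorithm gains by storing common packets.

\begin{lemma}\label{lem:common}
Consider an input with $Z\ge k$ consecutive phases of $T$ steps each. Suppose that the common packets input in each phase have at most $k$ destinations. Then every routing delivers at most $Z\cdot(k^2dcT+2\mu n/k)$ common packets.
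\end{lemma}
\begin{proof}
Consider a common packet of phase $p$ that is delivered. It is \emph{prompt} if its last hop is made in one of the phases $p,\ldots,p+k-1$. Each phase has at most $k\cdot dc\cdot kT$ prompt packets. A delivered common packet that is not prompt is present in the last step of each of these $k$ phases. At most $\mu n$ packets are present in a step, and fewer than $Z+k$ phases are involved. Hence there are at most $\mu n(Z+k)/k\le 2Z\mu n/k$ such packets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}(i)]
Let $k=\lceil w^{1/3}\rceil$, $q=\lfloor B/c\rfloor+1$ and $T=qd\ell_1$. Note that $(B+c)/2\le qc\le B+c$. Every node $(x_1,h)$ with $h\in H$ and $x_1<\ell_1-1$ is a source. There are $Z\ge k$ phases of $T$ steps, each with an independent draw. In the first step of a phase, every source receives $qc$ packets for each entry of its list. No other packets are input.

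An offline routing serves the private packets of the good sources in $q$ waves of $d\ell_1$ steps each. At the start of a wave, each good source sends $c$ packets along their direct route. The packets of later waves wait at their source, and there are at most $(q-1)c\le B$ of them. There are $\Omega(n)$ good sources in each phase, so $|\opt|=\Omega(Z\mu n)$.

In the first step of a phase, a source must drop all but $\mu$ of its new packets. No information about the other lists of this phase can reach it in that step. Its choice is therefore a function of its list, the earlier draws and the random string. By Proposition~\ref{prop:hidden}, it keeps at most $\mu/k$ private packets in expectation. Since $dcT\le d^2\mu\ell_1=d^2\mu n/w$, Lemma~\ref{lem:common} gives
\[
\E|\alg|\le Z\mu n\left(\frac1k+\frac{d^2k^2}{w}+\frac2k\right)=O\!\left(\frac{Z\mu n}{w^{1/3}}\right).\qedhere
\]
\end{proof}

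\section{Classification and Tiling}\label{sec:tiling}
We turn to the upper bounds. Let $K$ be the smallest power of two greater than $3\log n+d+3$, and let $\sigma\eqdf128dK$. Both are $O(\log n)$.

\subsection{Near and Far Requests}
The \emph{scale} of a request $(a,b,t)$ is the vector $\lambda$ in which $\lambda_i$ is the largest power of two not exceeding $b_i-a_i+1$. Thus $\lambda_i\le\ell_i$, and there are at most $(1+\log n)^d$ scales. A scale, and each request of this scale, is \emph{near} if $\max_i\lambda_i\le16K$. Otherwise it is \emph{far}.

\begin{proposition}\label{prop:near}
There is an algorithm without control messages whose expected throughput is at least an $\Omega(1/(\mu K^{d+1}))$ fraction of the number of near requests in $\opt$.
\end{proposition}
\begin{proof}
Choose a vector $\delta\in\{0,\ldots,32K-1\}^d$ and a residue modulo $32dK$ uniformly at random. At times with this residue, each node accepts one new request with $b-a=\delta$, if there is one. All accepted packets follow the same sequence of directions without waiting. They arrive in fewer than $32dK$ steps, so no two of them meet. The optimum contains at most $\mu$ requests with any given triple $(a,b,t)$. A near triple of the input is served with probability $1/((32K)^d\cdot32dK)$.
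\end{proof}

\subsection{Tiles and Addresses}
Fix a far scale $\lambda$, and rename the directions so that $\lambda_1=\max_i\lambda_i$. Let
\[
L_i\eqdf\max\{1,\lambda_i/(16K)\},\qquad L\eqdf L_1=2^J,\qquad \prod_iL_i=2^S,\qquad \omega\eqdf S-J,\qquad T\eqdf\sigma L .
\]
Then $1\le J\le S\le\log n$. We have $L_i\le\ell_i$ for all $i$, and $L_1$ is the largest $L_i$. Hence
\begin{equation}\label{eq:omega}
2^\omega=\min_{i}\prod_{i'\ne i}L_{i'}\le w .
\end{equation}
An \emph{address} is a vector $z\in\prod_i\{0,\ldots,L_i-1\}$. For an integer vector $z$, let $\varphi(z)\eqdf(Kz_1,z_2,\ldots,z_d)$.

Choose an offset uniformly in $\prod_i\{0,\ldots,4\lambda_i-1\}$. An \emph{origin} is a point $o\in\mathbb Z^d$ whose $i$th coordinate is congruent to that of the offset modulo $4\lambda_i$, for every $i$. The \emph{tile} of $o$ is $o+\prod_i\{0,\ldots,4\lambda_i-1\}$. The tiles partition $\mathbb Z^d$, and they may extend beyond the grid.

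Choose also a vector $\Delta$ uniformly in $\prod_i\{0,\ldots,3\lambda_i-1\}$. It is \emph{admissible} if $\Delta_1\ge2KL$ and $\Delta_i\ge3(L_i-1)$ for $i\ge2$. A request $(a,b,t)$ \emph{fits} the tile of $o$ if $\Delta$ is admissible and there are addresses $\bar a,\bar b$ such that
\[
a=o+\varphi(\bar a)\qquad\text{and}\qquad b=o+\Delta+\varphi(\bar b).
\]
Every address $z$ satisfies $0\le\varphi(z)_i<\lambda_i/16$. Hence $a$, $b$ and every path between them lie in the tile. Moreover, $b_1-a_1\ge L$.

\begin{proposition}\label{prop:fit}
A request of scale $\lambda$ fits some tile with probability $\Omega(K^{-2d})$.
\end{proposition}
\begin{proof}
For a pair of addresses $\bar a,\bar b$, put $o=a-\varphi(\bar a)$ and $\Delta=b-a+\varphi(\bar a)-\varphi(\bar b)$. Recall that $\lambda_i-1\le b_i-a_i\le2\lambda_i-2$. Thus $\Delta_i<3\lambda_i$. If $L_i=1$, then $\Delta_i=b_i-a_i\ge0$. Otherwise $\Delta_i\ge\lambda_i-1-\lambda_i/16\ge\lambda_i/2=8KL_i$. So $\Delta$ is admissible. Different pairs of addresses give different pairs (offset, $\Delta$). The probability is therefore at least $\prod_iL_i^2/(12\lambda_i^2)$, and $\lambda_i\le16KL_i$.
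\end{proof}

\paragraph{Addresses as Bit Strings.}
A \emph{position} is a pair $(j,i)$ with $j\ge0$ and $2^j<L_i$. It refers to the bit of weight $2^j$ in coordinate $i$ of an address. We call $j$ its \emph{level} and $i$ its direction. The $J$ positions of direction $1$ are \emph{long}, and the other $\omega$ positions are \emph{cross} positions.

Number the positions $1,\ldots,S$ by increasing level, with the long position last in each level. Let $j(s)$ be the level of position $s$, and put $j(S+1)\eqdf J$. We write an address as $z[1..S]$, and let $z[S+1..S]$ be the empty string. The number of cross positions smaller than $s$ is
\[
\nu(s)\eqdf s-1-j(s).
\]

\subsection{Capacity Constraints on the Optimum}
The following lemma is all that we need to know about the optimal routing of far requests. Let
\[
\Phi\eqdf2\sigma\mu(64K)^d=O(\mu K^{d+1}).
\]

\begin{lemma}\label{lem:cap}
Let $P$ be a set of requests in $\opt$ that fit the same tile. Fix $s\in\{1,\ldots,S+1\}$ and an address $z$.
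\begin{enumerate}[(i)]
\item At most $\Phi2^{s-1}$ requests in $P$ satisfy $\bar a[s..S]=z[s..S]$ and are input during a given interval of $\sigma2^{j(s)}$ steps.
\item For $x\ge1$, at most $\Phi xL2^{\nu(s)}$ requests in $P$ satisfy $\bar b[s..S]=z[s..S]$ and are delivered by the optimum during a given interval of $xT$ steps.
\item In every step of the optimum, at most $\Phi2^S$ packets of $P$ are present.
\end{enumerate}
\end{lemma}
\begin{proof}
Side $i$ of the tile has length $4\lambda_i\le64KL_i$. So the tile has at most $(64K)^d2^S$ nodes, which proves (iii).

Let $j=j(s)$. The addresses with suffix $z[s..S]$ form a box with sides $q_1,\ldots,q_d$, where $\prod_iq_i=2^{s-1}$. Here $q_1=2^j$, and for every $i$ either $q_i\ge2^j$ or $q_i=L_i$. Consider the sources (in part (i)) or the destinations (in part (ii)) that have these addresses. Let $U$ be the set of nodes of the tile within distance $2^j$ of them. In direction $i$, the set $U$ spans at most $(K+2)q_i$ values if $q_i\ge2^j$, and at most $64KL_i$ values in any case. Hence $|U|\le(64K)^d2^{s-1}$.

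Every packet of $P$ travels at least $L\ge2^j$ hops. A packet counted in (i) is present in $U$ during its first $2^j$ steps. All these steps lie in an interval of length $2\sigma2^j$. So there are at most $2\sigma\mu|U|\le\Phi2^{s-1}$ such packets. A packet counted in (ii) is present in $U$ during its last $2^j$ steps. All these steps lie in an interval of length $2xT$. So there are at most $2xT\mu|U|/2^j\le\Phi xL2^{s-1-j}$ such packets.
\end{proof}

\section{The Algorithm for Far Requests}\label{sec:alg}
\subsection{Outline and Parameters}
A packet that fits a tile travels in three parts. First it is \emph{gathered}: its source address is replaced, bit by bit, by a random address $y$. Then it is \emph{stored} at a node determined by $y$ until the end of a time window. Finally it is \emph{scattered}: $y$ is replaced, bit by bit, by its destination address.

The algorithm has three nonnegative integer parameters $\alpha,\beta,\gamma$, where $\alpha+\beta+\gamma=\omega$ and $\gamma\le\beta$. It sends control messages only if $\gamma>0$. Let $\kappa\eqdf\lfloor\omega/3\rfloor$. We use three settings:
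\begin{center}
\begin{tabular}{|c|c|c|c|l|}
\hline
Setting & $\alpha$ & $\beta$ & $\gamma$ & Purpose\\
\hline\hline
I & $\lceil\omega/2\rceil$ & $\lfloor\omega/2\rfloor$ & $0$ & Theorem~\ref{thm:main1}\\
II & $\omega-2\kappa$ & $\kappa$ & $\kappa$ & Theorem~\ref{thm:main2}, packets that the optimum delivers quickly\\
III & $\omega-2\kappa$ & $2\kappa$ & $0$ & Theorem~\ref{thm:main2}, the remaining packets\\
\hline
\end{tabular}
\end{center}
Put $W\eqdf2^\beta T$ and $S'\eqdf S-\gamma$.

Let $u_1<\cdots<u_\omega$ be the cross positions. The positions $u_1,\ldots,u_{\alpha+\beta}$ are at most $S'$, because $\gamma$ cross positions follow them. There are exactly $J$ other positions in $\{1,\ldots,S'\}$. Denote them by $v_0<\cdots<v_{J-1}$. They are the $J$ smallest positions outside $\{u_1,\ldots,u_{\alpha+\beta}\}$, and all long positions lie outside this set. Hence
\begin{equation}\label{eq:v}
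v_j\ \le\ \text{the long position of level $j$}\qquad(0\le j<J).
\end{equation}

\subsection{Detailed Routing}
Fix a request $r=(a,b,t)$ that fits the tile of $o$. Its route consists of $M\eqdf2S+\gamma+d+3<K$ \emph{stages}. In stage $m$ the packet waits at a node until time $t_m$. It then performs \emph{transfer} $m$, which is a sequence of hops without waiting.

\paragraph{Transfers.}
After $m<M$ transfers the packet is at the node
\begin{equation}\label{eq:node}
o+\varphi(z_m+f_m)+m\,e_1 .
\end{equation}
Here $z_m$ is the \emph{current address} of the packet, and the integer vector $f_m$ is the same for all packets. Initially $z_0=\bar a$ and $f_0=0$. The term $m\,e_1$ reserves one residue of the first coordinate modulo $K$ for each stage.

Every transfer $m<M$ has a direction $i$, which is the same for all packets. It increases $z+f$ by $xe_i$ for some $x\ge0$. If $i=1$, the transfer consists of $Kx+1$ hops in direction $1$. If $i\ne1$, it consists of one hop in direction $1$ followed by $x$ hops in direction $i$. There are two kinds of transfers.
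\begin{itemize}
\item A \emph{write} sets position $(j,i)$ of the address to a given bit and adds $2^je_i$ to $f$. Thus $x\in\{0,2^j,2^{j+1}\}$.
\item A \emph{shift} keeps the address and adds a fixed vector $xe_i$ to $f$. An \emph{idle} transfer is a shift with $x=0$ and $i=1$.
\end{itemize}

Table~\ref{tab:route} lists the transfers in order and assigns a \emph{period} $\tau_m$ to each. The bits $y[s]$ and $\chi_k$ are defined in Section~\ref{sec:labels}. The store transfer has index $m_0\eqdf S+d+1$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|l|c|}
\hline
Part & Transfers & Action & Period\\
\hline\hline
gather & $S$ & write $y[s]$ in position $s$, for $s=1,\ldots,S$ & $\sigma2^{j(s)}$\\
shift & $d$ & shift in direction $i$, for $i=1,\ldots,d$ & $T$\\
store & $1$ & idle & $W$\\
\hline
release & $1$ & idle & $T$\\
copy & $\gamma$ & write $\chi_k$ in position $u_k$, for $k=\alpha+1,\ldots,\alpha+\gamma$ & $T$\\
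scatter & $S$ & write $\bar b[s]$ in position $s$, for $s=S,\ldots,1$ & $\sigma2^{j(s)}$\\
finish & $1$ & fewer than $K$ hops in direction $1$ & $\sigma$\\
\hline
\end{tabular}
\caption{The route of a far request.}
\label{tab:route}
\end{table}

The shifts and the finish transfer are chosen so that the route ends at $b$. In a direction $i\ge2$, the writes add at most $3(L_i-1)\le\Delta_i$ to $f$, and the shift adds the rest of $\Delta_i$. In direction $1$, the writes add $2(L-1)$ to $f$. Since $\Delta$ is admissible, we can write
\[
\Delta_1-2K(L-1)-(M-1)=Kx+x',\qquad x\ge0,\quad 0\le x'<K .
\]
The shift in direction $1$ adds $xe_1$ to $f$, and the finish transfer has $x'$ hops. By~\eqref{eq:node}, the route ends at $o+\varphi(\bar b)+\Delta=b$. It is a monotone path from $a$ to $b$, so it lies in the grid and in the tile.

\paragraph{Timing.}
Let $t_0\eqdf t$. For $m\le m_0$, the time $t_m$ is the least multiple of $\tau_m$ that is greater than $t_{m-1}$. For $m>m_0$,
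\[
t_m\eqdf t_{m-1}+(1+\xi_m)\,\tau_m ,
\]
where $\xi_m$ is defined as follows.
\begin{itemize}
\item In the release transfer, $\xi_m$ is the number whose binary digits are $y[u_{\alpha+1}],\ldots,y[u_{\alpha+\beta}]$.
\item In the scatter transfer that writes the long position of level $j$, $\xi_m=y[v_j]$.
\item In all other transfers, $\xi_m=0$.
\end{itemize}
The period drops by a factor of $2^\beta$ in the first case and by a factor of $2$ in the second. It is unchanged in the third. Hence $0\le\xi_m<\tau_{m-1}/\tau_m$.

Every $t_m$ with $m\ge1$ is a multiple of $\tau_m$, and so of $K$. Moreover, $t_{m+1}-t_m\ge\min\{\tau_m,\tau_{m+1}\}$. A write of level $j$ has at most $K2^{j+1}+1$ hops, and a shift has at most $3\lambda_1=48KL$ hops. So transfer $m$ takes at most $\tau_m/2$ steps. We have $\tau_{m+1}\ge\tau_m/2$ except after the store transfer, which takes one step. Thus every transfer ends before the next one is due, and the route is well defined.

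We record two properties of the timing.
\begin{enumerate}
\item[(T1)] For $1\le m\le m_0$, the time $t_m$ is a function of $t_{m-1}$ alone. The input times $t$ that lead to a given value of $t_m$ lie in an interval of $\tau_m$ steps. Indeed, for $m\ge2$, a value of $t_m$ arises from $\tau_m/\tau_{m-1}$ consecutive multiples of $\tau_{m-1}$.
\item[(T2)] For $m>m_0$, the time $t_m$ determines $t_{m-1}$ and $\xi_m$. Indeed, $t_{m-1}$ is the largest multiple of $\tau_{m-1}$ that is smaller than $t_m$.
\end{enumerate}
The \emph{epoch} of $r$ is $t_{S+1}$, and its \emph{window} is $t_{m_0}$. By (T1), the requests of an epoch are input within $T$ steps. The requests of a window are input within $W$ steps and belong to at most $2^\beta$ epochs.

\subsection{Tickets, Colors and Labels}\label{sec:labels}
The shared random string specifies independent, uniformly random $\{0,1\}$-valued functions $h_1,\ldots,h_{S'}$ and $g_1,\ldots,g_{\alpha+\gamma}$. For $1\le s\le S+1$, let
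\[
\cell_s(r)\eqdf(\bar a[s..S],\,t_s).
\]
By (T1), $\cell_s(r)$ determines $\cell_{s+1}(r)$, and it does not depend on the random functions. The \emph{color} of $r$ consists of the bits
\[
\chi_k\eqdf g_k(\bar b[u_k..S])\qquad(1\le k\le\alpha+\gamma).
\]
The address $y$ of $r$ is defined by
\[
y[s]\eqdf h_s(\cell_s(r))\quad(1\le s\le S'),\qquad\qquad y[S'+k]\eqdf\chi_{\alpha+k}\quad(1\le k\le\gamma).
\]
The \emph{ticket} of $r$ is $y[1..S']$. The \emph{label} of $r$ is the triple (tile, window, $y$).

Choose a residue $\psi$ modulo $2d+2$ uniformly at random. An epoch is \emph{active} if $t_{S+1}/T\equiv\psi \pmod{2d+2}$. A request is \emph{eligible} if it fits a tile, its epoch is active, and
\begin{equation}\label{eq:eligible}
y[u_k]=\chi_k\qquad\text{for }k=1,\ldots,\alpha .
\end{equation}
A label becomes \emph{marked} when a packet with this label completes transfer $m_0-1$, that is, when it reaches the node at which it is stored.

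\begin{algorithm}[H]
In each step, every node acts as follows.
\begin{enumerate}
\item \textbf{Accept} a new request if it is eligible and no announcement of its label has reached the node. Otherwise \textbf{reject} it.
\item The route of each packet at the node asks for the buffer or for one outgoing link. For the buffer and for each link, \textbf{serve} one of the packets that ask for it, chosen arbitrarily, and \textbf{drop} the others.
\item If $\gamma>0$ and a label becomes marked at the node, \textbf{announce} the label. Announcements are flooded through the tile, using links in both directions.
\end{enumerate}
\caption{The algorithm for a far scale $\lambda$.}\label{alg:far}
\end{algorithm}

The route and the label of a request are functions of $(a,b,t)$ and the shared random string. Hence every node can compute them, and Algorithm~\ref{alg:far} is distributed. It uses one unit of each buffer and each link.

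\section{Analysis of the Algorithm}\label{sec:analysis}
We first show that the throughput is at least the number of marked labels. We then bound the number of marked labels from below by a set of optimal requests that do not interfere with each other. Finally, we show that such a set is large in expectation.

\subsection{Conflicts}
Two accepted packets \emph{conflict} if their routes ask for the same buffer or the same link in the same step.

\begin{lemma}\label{lem:conflict}
Two conflicting packets are in the same tile and in the same stage $m$, and they have the same address $z_{m-1}$. If $m\le m_0$, they have the same $t_m$. If $m>m_0$, they have the same $t_{m-1}$.
\end{lemma}
\begin{proof}
Let the conflict occur at node $x$ in step $\theta$. The node $x$ determines the tile and its origin $o$. We show that the contested resource and $\theta$ determine the other quantities. Recall that $M<K$.

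Suppose that a packet waits at $x$ in stage $m$. By~\eqref{eq:node}, $x_1-o_1\equiv m-1\pmod K$. This determines $m$, and then~\eqref{eq:node} determines $z_{m-1}$. We have $t_{m-1}\le\theta<t_m$. If $m\le m_0$, then $t_m$ is the least multiple of $\tau_m$ greater than $\theta$. If $m>m_0$, then $t_m\le t_{m-1}+\tau_{m-1}$, so $t_{m-1}$ is the largest multiple of $\tau_{m-1}$ not exceeding $\theta$.

Suppose that a packet leaves $x$ in direction $i$ during transfer $m$. The transfer starts at a time divisible by $K$, and its hops in direction $1$ come first. Hence $x_1-o_1-\theta\equiv m-1\pmod K$ if $i=1$, and $x_1-o_1\equiv m\pmod K$ if $i\ne1$. In both cases $m$ is determined. The transfer takes fewer than $\tau_m$ steps, so $t_m$ is the largest multiple of $\tau_m$ not exceeding $\theta$. The packet has made $\theta-t_m$ hops in this transfer, and their directions are determined by $m$. This determines the node at which the transfer started, and hence $z_{m-1}$. If $m>m_0$, then $t_{m-1}$ is determined by (T2).
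\end{proof}

\begin{proposition}\label{prop:gather}
For every accepted request, some accepted packet with the same tile, epoch and ticket completes transfer $m_0-1$.
\end{proposition}
\begin{proof}
Consider two packets that conflict in a stage $m<m_0$. By Lemma~\ref{lem:conflict}, they have the same tile, $z_{m-1}$ and $t_m$. The time $t_m$ determines the epoch. This follows from (T1) if $m\le S+1$, and from $t_m=t_{S+1}+(m-S-1)T$ otherwise. If $m>S'$, then $z_{m-1}$ contains the ticket. If $m\le S'$, then $z_{m-1}$ consists of $y[1..m-1]$ and $\bar a[m..S]$. In this case the packets also share $\cell_s$ for every $s\ge m$, and hence share $y[m..S']$. So the two packets have the same tile, epoch and ticket.

Now consider the accepted packets with a given tile, epoch and ticket. Whenever one of them is dropped before completing transfer $m_0-1$, another one is served in the same step. Hence they cannot all be dropped before completing it.
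\end{proof}

\begin{proposition}\label{prop:scatter}
For every marked label, a packet with this label is delivered.
\end{proposition}
\begin{proof}
Fix a tile. We claim that, for $m_0\le m<M$, the pair $(z_m,t_m)$ of an accepted packet determines its label. The proof is by induction on $m$. For $m=m_0$ the pair consists of $y$ and the window.

Let $m>m_0$. By (T2), the time $t_m$ determines $t_{m-1}$ and all of $\xi_{m_0+1},\ldots,\xi_m$. It remains to determine $z_{m-1}$, that is, to recover the bit that transfer $m$ overwrites. The release transfer overwrites nothing. A copy transfer overwrites $y[u_k]$ for some $k$ with $\alpha<k\le\alpha+\gamma\le\alpha+\beta$. This bit is a digit of $\xi_{m_0+1}$. For a scatter transfer that writes position $s$ there are four cases.
\begin{enumerate}
\item $s=u_k$ with $k\le\alpha+\gamma$. The old bit is $\chi_k$, by~\eqref{eq:eligible} or because of a copy transfer. It equals $g_k(z_m[s..S])$, since $z_m[s..S]=\bar b[s..S]$.
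\item $s=u_k$ with $\alpha+\gamma<k\le\alpha+\beta$. The old bit is $y[u_k]$, which is a digit of $\xi_{m_0+1}$.
\item $s=v_j$. The old bit is $y[v_j]$. It equals $\xi_{m'}$, where $m'$ is the scatter transfer that writes the long position of level $j$. Positions are scattered in decreasing order, so $m'\le m$ by~\eqref{eq:v}.
\item $s=S'+k$ with $k\ge1$. The old bit is $\chi_{\alpha+k}$. It was copied to position $u_{\alpha+k}\le S'$, which has not been scattered yet. So it equals $z_m[u_{\alpha+k}]$.
\end{enumerate}
This proves the claim.

Two packets that conflict in stage $m_0$ have the same label by Lemma~\ref{lem:conflict}, since $z_{m_0-1}=y$. Two packets that conflict in a later stage have the same label by Lemma~\ref{lem:conflict} and the claim. Thus, whenever a packet is dropped in a stage $m\ge m_0$, a packet with the same label is served in the same stage and step. Hence the packets of a marked label cannot all be dropped.
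\end{proof}

\subsection{Counting Marked Labels}
Two eligible requests \emph{clash} if they have the same label, or if they have the same tile, epoch and ticket.

\begin{proposition}\label{prop:indep}
If $I$ is a set of eligible requests no two of which clash, then $|\alg|\ge|I|/2$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:scatter}, it suffices to find $|I|/2$ marked labels. Suppose that $\gamma=0$. Then every eligible request is accepted, and its tile, epoch and ticket determine its label. By Proposition~\ref{prop:gather}, the $|I|$ distinct labels of $I$ are marked.

Suppose that $\gamma>0$. We first check that announcements arrive in time. A packet of epoch $E$ that completes transfer $m_0-1$ does so by time $E+(d-\frac12)T$. An announcement crosses the tile in at most $4d\lambda_1=T/2$ steps, so it is known throughout the tile by time $E+dT$. A request of epoch $E'$ is input no earlier than $E'-\sum_{m\le S+1}\tau_m>E'-(d+1)T$. If $E<E'$ are both active, then $E'-(d+1)T\ge E+(d+1)T$. Hence the label of an accepted request is not marked by any packet of an earlier epoch.

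The labels of the rejected requests in $I$ are marked and distinct. For each accepted request $r\in I$, Proposition~\ref{prop:gather} gives an accepted packet with the tile, epoch and ticket of $r$ that marks its own label. This label determines the tile and the ticket of $r$. It also determines the epoch of $r$, which is the earliest epoch whose packets mark it. So different accepted requests in $I$ yield different marked labels. Either the rejected or the accepted requests make up at least half of $I$.
\end{proof}

\paragraph{Notation.}
Fix the scale, the offset, $\Delta$ and $\psi$. Only the functions $h_s$ and $g_k$ remain random. Let $P_{\mathrm I}$ be the set of requests in $\opt$ that fit a tile and belong to an active epoch. Let $P_{\mathrm{II}}\subseteq P_{\mathrm I}$ consist of the requests that the optimum delivers at most $2^{2\kappa}T$ steps after they are input. Let $P_{\mathrm{III}}\eqdf P_{\mathrm I}\setminus P_{\mathrm{II}}$. When the algorithm runs in one of the three settings, $P$ denotes the set of that setting.

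\begin{lemma}\label{lem:clash}
In each setting, a request $r\in P$ is eligible with probability $2^{-\alpha}$. Conditioned on this event, the expected number $X_r$ of other requests in $P$ that clash with $r$ is at most $7(S+1)\Phi$.
\end{lemma}
\begin{proof}
The color of $r$ is uniform and independent of its ticket. This gives the first statement.

Only requests with the tile and the window of $r$ can clash with $r$. Let $Q\subseteq P\setminus\{r\}$ be the set of these requests, and let $Q_0\subseteq Q$ consist of those in the epoch of $r$. Lemma~\ref{lem:cap}(i) with $s=S+1$ gives
\begin{equation}\label{eq:Q}
|Q_0|\le\Phi2^S\qquad\text{and}\qquad|Q|\le\Phi2^{S+\beta}.
\end{equation}

\emph{Tickets.} For $r'\in Q_0$, let $s(r')\le S+1$ be the least $s$ with $\cell_s(r')=\cell_s(r)$. The ticket bits of $r$ and $r'$ are independent in the positions below $s(r')$, and equal in the others. So the tickets agree with probability
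\[
2^{-\min\{s(r')-1,\,S'\}}\le2^{1-s(r')}+2^{-S'}.
\]
For $r'\in Q\setminus Q_0$ all the cells differ, and the tickets agree with probability $2^{-S'}$. By (T1) and Lemma~\ref{lem:cap}(i), at most $\Phi2^{s-1}$ requests have $s(r')=s$. Hence $\sum_{r'\in Q_0}2^{1-s(r')}\le(S+1)\Phi$.

\emph{Colors.} For $r'\in Q$, let $s^*(r')\le S+1$ be the least $s$ such that the destination addresses of $r$ and $r'$ agree in positions $s,\ldots,S$. Put $\nu'=\nu(s^*(r'))$. The $k$th color bits of the two requests are independent if $k\le\nu'$, and equal otherwise. So, given the color of $r$, the first $k$ color bits agree with probability
\[
2^{-\min\{k,\nu'\}}\le2^{-k}+2^{-\nu'}.
\]

\emph{Clashes.} Suppose that $r$ is eligible. A request of $Q_0$ clashes with $r$ exactly if it agrees with $r$ on the ticket and on the first $\alpha$ color bits. A request of $Q\setminus Q_0$ clashes with $r$ exactly if it agrees with $r$ on the ticket and on all $\alpha+\gamma$ color bits. Tickets depend only on the functions $h_s$, and colors depend only on the functions $g_k$. For every choice of the functions $h_s$, the request $r$ is eligible with the same probability. So conditioning on eligibility does not change the distribution of the tickets, and the probabilities above multiply. Let
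\[
Y\eqdf\sum_{r'\in Q}2^{-\nu(s^*(r'))}.
\]
We obtain
\begin{equation}\label{eq:X}
X_r\le(S+1)\Phi+2^{-S'}\left(|Q_0|\,2^{-\alpha}+|Q|\,2^{-\alpha-\gamma}+2Y\right).
\end{equation}

Let $[\theta,\theta+W)$ be an interval that contains the input times of the window of $r$. Let $n_s$ be the number of requests $r'\in Q$ with $s^*(r')=s$. Then $Y=\sum_{s=1}^{S+1}n_s2^{-\nu(s)}$.

\emph{Setting I.} Here $S'=S$. In the optimum, every packet of $Q$ is delivered during $[\theta,\theta+W)$ or is present in step $\theta+W-1$. Parts (ii) and (iii) of Lemma~\ref{lem:cap} give $n_s\le\Phi2^\beta L2^{\nu(s)}+\Phi2^S$. Since $2^\beta L\le2^S$, we get $Y\le2(S+1)\Phi2^{S'}$.

\emph{Setting II.} The optimum delivers all of $Q$ within an interval of $W+2^{2\kappa}T\le2^{2\kappa+1}T$ steps. Lemma~\ref{lem:cap}(ii) gives $n_s\le\Phi2^{2\kappa+1}L2^{\nu(s)}$. Since $2^{2\kappa}L\le2^{\omega-\kappa}L=2^{S'}$, again $Y\le2(S+1)\Phi2^{S'}$.

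In both of these settings $\gamma\le\beta\le\alpha$. So~\eqref{eq:Q} and~\eqref{eq:X} give
\[
X_r\le(S+1)\Phi+\Phi2^{\gamma-\alpha}+\Phi2^{\beta-\alpha}+4(S+1)\Phi\le7(S+1)\Phi .
\]

\emph{Setting III.} Here $S'=S$ and $W=2^{2\kappa}T$. In the optimum, every packet of $Q$ stays in the network for more than $W$ steps, so it is present in step $\theta+W-1$. By Lemma~\ref{lem:cap}(iii), $|Q|\le\Phi2^{S}$. Both $|Q_0|$ and $Y$ are at most $|Q|$. Hence~\eqref{eq:X} gives $X_r\le(S+1)\Phi+4\Phi$.
\end{proof}

\begin{proposition}\label{prop:far}
In each setting, $\displaystyle\E|\alg|\ge\frac{|P|}{16\cdot2^\alpha(S+1)\Phi}$.
\end{proposition}
\begin{proof}
Consider the graph whose vertices are the eligible requests in $P$ and whose edges are the clashing pairs. By the Caro--Wei bound (see~\cite{AS}), every graph has an independent set of size at least $\sum_r1/(1+\deg r)$. Proposition~\ref{prop:indep}, Lemma~\ref{lem:clash} and Jensen's inequality give
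\[
2\,\E|\alg|\ \ge\ \sum_{r\in P}2^{-\alpha}\,\E\!\left[\frac1{1+\deg r}\ \Big|\ r\text{ is eligible}\right]\ \ge\ \sum_{r\in P}\frac{2^{-\alpha}}{1+X_r}\ \ge\ \frac{2^{-\alpha}|P|}{8(S+1)\Phi}.\qedhere
\]
\end{proof}

\subsection{Putting Things Together}
The complete algorithm makes the following choices with the shared random string, before any request is input.
\begin{enumerate}
\item With probability $1/2$, run the algorithm of Proposition~\ref{prop:near}.
\item Otherwise choose a scale $\lambda$ uniformly. If it is near, reject all requests.
\item If $\lambda$ is far, choose the offset, $\Delta$ and $\psi$. For Theorem~\ref{thm:main1}, use Setting I. For Theorem~\ref{thm:main2}, choose Setting II or Setting III by a fair coin. Choose the functions $h_s$ and $g_k$, and run Algorithm~\ref{alg:far}.
\end{enumerate}

\begin{proof}[Proof of Theorems~\ref{thm:main1}(ii) and~\ref{thm:main2}(ii)]
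Let $\opt_\lambda$ be the set of requests of scale $\lambda$ in $\opt$. A far scale $\lambda$ is chosen with probability $\Omega(K^{-d})$. Condition on this choice. By Proposition~\ref{prop:fit} and the choice of $\psi$,
\[
\E|P_{\mathrm I}|=\E\big(|P_{\mathrm{II}}|+|P_{\mathrm{III}}|\big)=\Omega(K^{-2d})\cdot|\opt_\lambda| .
\]
By~\eqref{eq:omega}, $2^\alpha\le2w^{1/2}$ in Setting I, and $2^\alpha\le4w^{1/3}$ in Settings II and III. Also $(S+1)\Phi=O(\mu K^{d+2})$.

Let $\varepsilon=1/2$ for Theorem~\ref{thm:main1} and $\varepsilon=1/3$ for Theorem~\ref{thm:main2}. By Proposition~\ref{prop:far}, the runs in which $\lambda$ is chosen contribute
\[
\Omega\!\left(\frac{|\opt_\lambda|}{K^d\cdot K^{2d}\cdot w^{\varepsilon}\cdot\mu K^{d+2}}\right)
\]
to $\E|\alg|$. Sum over the far scales, and add the contribution of Proposition~\ref{prop:near}. We obtain $\E|\alg|=\Omega\big(|\opt|/(\mu w^\varepsilon K^{4d+2})\big)$. In Setting I we have $\gamma=0$, so no control messages are sent.
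\end{proof}

\section{Generalizations}\label{sec:general}
\paragraph{One Request per Node per Step.}
The inputs of Section~\ref{sec:lower} present many packets to a node at once. In the square grid, the lower bound with feedback does not depend on this.

\begin{theorem}\label{thm:unit}
Let $B,c\ge1$ be constants. In the $N\times N$ grid, every randomized distributed algorithm with feedback has competitive ratio $\Omega(N^{1/3})=\Omega(n^{1/6})$. This holds even if at most one request is input to each node in each step.
\end{theorem}
\begin{proof}
Assume that $N$ is large. Let $k=\lceil N^{1/3}\rceil$ and $m=\lfloor N/(9k)\rfloor$. The grid contains a $3m\times3m$ array of \emph{blocks} of size $3k\times3k$. The \emph{core} of a block is its central $k\times k$ square. Let $H=\{0,\ldots,m-1\}^2$, with addition $\oplus$ modulo $m$. The blocks with an index in $H$ are the source blocks. For $h\in H$, let $\exit(h)$ be the north-east corner of the core of block $h+(2m,2m)$.

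There are $Z\ge k$ phases of $T=k+2N+2k^2=O(N)$ steps. Each phase has an independent draw as in Section~\ref{sec:lower}, which now assigns one list to each source block. For $1\le j\le k$, in the $j$th step of the phase, every node in the core of a source block receives one packet destined to the $j$th entry of the list of this block.

The vector $(h\oplus\zeta)-h$ is constant on a set of at least $m^2/4$ source blocks. An offline routing keeps the private packets of these blocks in the buffers of their sources until $k$ steps have passed. It then moves all of them along the same sequence of directions to the cores of their destination blocks, in at most $2N$ steps. Finally it empties each core one row at a time, while the other rows wait. The $k$ packets of a row move together, east and then north, and are delivered within $2k$ steps. Hence $|\opt|\ge Zm^2k^2/4=\Omega(ZN^2)$.

Now consider the algorithm during the first $k$ steps of a phase. The new packets of a block remain within distance $k-1$ of its core. In particular, they stay in the block and are not delivered. The decisions about them depend on requests of this phase only if these are input within distance $2k-2$ of the core. All other cores are farther away. So the set of these packets that survive the $k$th step is a function of the list of the block, the earlier draws and the random string. This set has at most $9k^2\mu$ packets. As in Proposition~\ref{prop:hidden}, at most $9k\mu$ of them are private in expectation. Together with Lemma~\ref{lem:common},
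\[
\E|\alg|\le Z\left(9k\mu m^2+2k^2cT+2\mu N^2/k\right)=O(ZN^{5/3}).\qedhere
\]
\end{proof}

\paragraph{Bi-directional Grids.}
The proofs of Theorems~\ref{thm:main2}(i) and~\ref{thm:unit} restrict the algorithm only through the capacity of a node and the speed of information. They remain valid if packets may also traverse links backwards, after replacing $dc$ by $2dc$.

\paragraph{The Amount of Shared Randomness.}
Lemma~\ref{lem:clash} evaluates each of the functions $h_s$ and $g_k$ on at most two arguments at a time. Hence it suffices to draw the functions independently of each other from pairwise independent families. The lemma compares only requests of the same window, in which different values of $t_s$ differ by less than $W$. Hence $t_s$ may be reduced modulo $W$ in the argument of $h_s$. There are then $O(\log n)$ functions, each with a domain of polynomial size. The whole shared random string has length $O(\log^2n)$, regardless of the length of the input.

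\section{Open Problems}
We leave three questions open, in addition to the exact logarithmic factors.
\begin{enumerate}[(i)]
\item Can deterministic distributed algorithms attain the exponents $1/2$ and $1/3$?
\item Can the ratio $\tilde O(w^{1/3})$ be attained with control messages of $O(\log n)$ bits?
\item What is the best distributed competitive ratio in general networks of bounded degree? Theorem~\ref{thm:main2} shows that it cannot be $O(n^{1/3-\varepsilon})$ for all such networks.
\end{enumerate}

\end{document}
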